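\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\f}{\boldsymbol{f}}
\newcommand{\Fb}{\overline{\boldsymbol{F}}}
\newcommand{\T}{\mathcal T}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Sc}{\mathcal S}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\z}{\mathfrak z}
\newcommand{\co}{\circlearrowleft}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Na}{Na}
\DeclareMathOperator{\Kr}{Kr}
\DeclareMathOperator{\KN}{KN}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

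\title[Semistar operations induced by overrings]{Semistar operations induced by
overrings, and a birational description of tight closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A semistar operation on a domain $D$ with quotient field $K$ can be built by
intersecting the extensions of an ideal to a family of overrings, or by extending
the ideal to a larger domain $R$ and contracting to $K$. The two methods agree when
$R$ is a Nagata ring or a Kronecker function ring, and Fontana and Loper asked how
closely an arbitrary operation can be approximated by the first. We answer this for
excellent normal domains and for finitely generated domains of dimension at least
two: a star operation can be matched on every finite set of ideals by an operation
of the first kind if and only if it is of the second kind. For two large classes of
rings $R$ we obtain a match on all finitely generated ideals at once. It follows
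that tight closure on any $F$-finite domain is induced by overrings, and so is plus
closure on any countable Noetherian domain.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $D$ is an integral domain other than a field, $K$ is its quotient field,
and $\f(D)$ is the set of its nonzero finitely generated fractional ideals. An
\emph{overring} of $D$ is a ring between $D$ and $K$, while an \emph{extension
domain} is any domain containing $D$. Each notion gives a way of closing an ideal
$F\in\f(D)$. For a family $\T$ of overrings, and for an extension domain $R$, put
\[
F^{\wedge_{\T}}:=\bigcap\{FT\mid T\in\T\},\qquad F^{\co_R}:=FR\cap K .
\]
A basic feature of the classical function rings is that, for them, the second
construction reduces to the first.

\begin{theorem}[{\cite[Propositions 3.4 and 4.1]{FL1},
\cite[Remark 4.4 and Proposition 6.3]{FL2}}]\label{classical}
Let $\star$ be a semistar operation of finite type on $D$. On $\f(D)$ we have
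$\co_R=\wedge_{\T}$ in each of the following cases.
\begin{enumerate}
\item $R$ is the Nagata ring $\Na(D,\star)$, and $\T$ consists of the localizations
of $D$ at the quasi-$\star$-maximal ideals.
\item $R$ is the Kronecker function ring $\Kr(D,\star)$, and $\T$ consists of the
$\star$-valuation overrings.
\item $R$ is the Kronecker--Nagata ring $\KN(D,\star)$, and $\T$ consists of the
$\star$-monolocalities.
\end{enumerate}
\end{theorem}

In all three cases the localizations of $R$ have the form $T(X)$, so the overrings
can be read off from $R$. Nothing of this kind is available for the rings behind the
closure operations of positive and mixed characteristic, such as the perfection
$D^{\perf}$ or the absolute integral closure $D^+$. If $D$ is normal these rings
meet $K$ in $D$, and their localizations meet $K$ in localizations of $D$.

Fontana and Loper \cite[Section 2]{FL2} asked to what extent a given star or semistar
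operation can be approximated by extensions to overrings. We divide their question
into two parts.
\begin{itemize}
\item Which operations can be matched, on any finite amount of data, by operations
of the form $\wedge_{\T}$?
\item Are the main closure operations of commutative algebra exactly of the form
$\wedge_{\T}$, as integral closure is?
\end{itemize}

Some of our answers use the following hypothesis.
\begin{quote}
(H)\quad $D$ is excellent, and either $D$ is integrally closed or $D$ is a Jacobson
domain with no maximal ideal of height one.
\end{quote}
It holds for every domain of dimension at least two that is finitely generated over a
field or over $\mathbb Z$. Under (H) the first question has a complete answer.

\begin{thmA}
Assume \textup{(H)}. A star operation $\star$ on $D$ agrees on each finite subset of
$\f(D)$ with some star operation induced by overrings if and only if $\star=\co_R$
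for an extension domain $R$. One can then take for $R$ an explicit ring of
polynomials over $K$.
\end{thmA}

The version for semistar operations is Theorem \ref{approx}. It rests on the first
part of the next result, which extends the conclusion of Theorem \ref{classical} to
rings that are not locally of the form $T(X)$.

\begin{thmB}
The operation $\co_R$ is induced by overrings in each of the following cases.
\begin{enumerate}
\item $D$ satisfies \textup{(H)} and $R$ is a finitely generated $D$-algebra.
\item $D$ is a Krull domain and $R$ is an integrally closed integral extension domain
that is countably generated over $D$.
\end{enumerate}
\end{thmB}

These are Theorem \ref{fg} and a case of Theorem \ref{krull}. Part (2) applies to
Frobenius closure on $F$-finite normal domains, and to plus closure on countable
Noetherian domains of any characteristic. It does not apply directly to tight
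closure, which can be larger than plus closure \cite{BM}. We show in Proposition
\ref{blowup} that this gap disappears along a descending chain of finitely generated
overrings, and deduce the following.

\begin{thmC}
Let $D$ be an $F$-finite Noetherian domain of characteristic $p>0$. There is a family
$\T$ of quasilocal overrings of $D$ such that the tight closure of every ideal $I$ of
$D$ is $\bigcap\{IT\cap D\mid T\in\T\}$.
\end{thmC}

Thus tight closure can be tested inside the quotient field, in the way that integral
closure is tested on valuation overrings.

Star operations induced by overrings were studied in \cite{A,AA2}. The general
results known to us concern the two ends of the range in Theorem \ref{classical}:
stable operations of finite type are induced by localizations \cite{FH}, e.a.b.\
operations of finite type are induced by valuation overrings \cite{FL1,FFL}, and both
classes have been described topologically \cite{FS,FFS}. On the other side, Hochster
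\cite{H} introduced forcing algebras and described tight closure over complete local
domains by contraction from big Cohen--Macaulay algebras. R.G.\ \cite{R} gave an
axiom detecting the closure operations that give rise to such algebras. We use
forcing algebras in Section 4. The algebras in \cite{H,R} are not overrings, and our
task is to replace them by overrings.

To do this we enlarge $R$, one fraction at a time, until enough of its elements are
congruent to elements of $K$, while preserving a fixed quotient ring of $R$. We then
intersect with $K$. Subrings that resemble a larger ring in a similar sense appear in
Olberding's work \cite{O}, where they are built from derivations.

We do not obtain an intrinsic description of all operations that are \emph{exactly}
induced by overrings. Section 7 shows that they form a smaller class than the
operations $\co_R$, even over $k[x,y]$, and that (H) cannot be omitted.

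\section{Background}

Let $\Fb(D)$ be the set of nonzero $D$-submodules of $K$. A \emph{semistar operation}
\cite{OM} is a map $E\mapsto E^\star$ of $\Fb(D)$ to itself that preserves
inclusions and satisfies $E\subseteq E^\star=E^{\star\star}$ and
$(zE)^\star=zE^\star$ for $0\ne z\in K$. We use the following terminology.
\begin{itemize}
\item $E^{\star_f}$ is the union of the $F^\star$ with $F\in\f(D)$ and
$F\subseteq E$. The operation has \emph{finite type} if $\star=\star_f$, and is then
determined by its values on $\f(D)$. Every $\co_R$ has finite type.
\item If $D^\star=D$, we call $\star$ a \emph{star operation}.
\item An overring $T$ is a \emph{$\star$-overring} if $F^\star\subseteq FT$ for all
$F\in\f(D)$.
\item $F\in\f(D)$ is \emph{$\star$-e.a.b.}\ if $(FG)^\star\subseteq(FH)^\star$
implies $G^\star\subseteq H^\star$ for all $G,H\in\f(D)$.
\item A \emph{strong $\star$-monolocality} is a quasilocal $\star$-overring in which
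all $\star$-e.a.b.\ ideals become principal \cite[Definition 4.5]{FL2}. The set of
these is $\Lc'$.
\item For a prime $P$ of $D$ and an extension domain $R$, we write $R_P$ for the
localization of $R$ at $D\setminus P$.
\item In a domain $S$, an element $a$ is \emph{regular modulo} $b\ne0$ if
$as\in bS$ implies $s\in bS$ for $s\in S$. An element is regular modulo $b_1b_2$ if
and only if it is regular modulo both $b_1$ and $b_2$.
\end{itemize}

\begin{definition}
A semistar operation $\star$ of finite type is \emph{induced by overrings} if
$\star=(\wedge_{\T})_f$ for some family $\T$ of overrings.
\end{definition}

After clearing denominators, this is equivalent to the following condition.
\begin{quote}
(S)\quad If $F\subseteq D$ is a nonzero finitely generated ideal and
$x\in D\setminus F^\star$, then $x\notin FT$ for some $\star$-overring $T$.
\end{quote}

The next lemma identifies the best approximation from above with one of the
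operations introduced in \cite[Definition 6.1]{FL2}. Its proof is essentially that of
\cite[Proposition 7.1]{FL2}.

\begin{lemma}\label{mono}
Let $\star$ be of finite type. Every quasilocal $\star$-overring belongs to $\Lc'$.
Hence $(\wedge_{\Lc'})_f$ is the least operation induced by overrings that lies above
$\star$.
\end{lemma}

\begin{proof}
Let $T$ be a quasilocal $\star$-overring, let $F$ be $\star$-e.a.b., and suppose that
$FGT\subseteq FHT$ with $G,H\in\f(D)$. Then $FG\subseteq FH_1$ for some
$H_1\in\f(D)$ contained in $HT$, so $G\subseteq H_1^\star\subseteq HT$. Thus $FT$ can
be cancelled among the finitely generated ideals of $T$. By
\cite[Lemma 1 and Theorem 1]{AA1} it is invertible, hence principal. The second
statement follows because localizations of $\star$-overrings are $\star$-overrings,
and $FT$ is the intersection of its localizations at the maximal ideals of $T$.
\end{proof}

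\begin{lemma}\label{dvr}
Let $R$ be an extension domain of $D$, and let $D_P$ be a discrete valuation ring.
Then $R_P\cap K$ is $D_P$ or $K$. In the first case $D_P$ is a $\co_R$-overring.
\end{lemma}

\begin{proof}
The only overrings of $D_P$ are $D_P$ and $K$. If $FD_P=eD_P$, then
$FR\cap K\subseteq e(R_P\cap K)$.
\end{proof}

\section{Overrings cut out by extension domains}

Two lemmas underlie both parts of Theorem B. The first says that countably many
congruences are enough to control all ideals, however large $D$ may be.

\begin{lemma}\label{count}
Let $R$ be an extension domain that is countably generated as a $D$-algebra. There is
a countable set $\Sigma\subseteq R\times(D\setminus\{0\})$ with the following
property. If $S$ is a domain containing $R$, and
\[
t\in K+fS\quad\text{for all }(t,f)\in\Sigma,
\]
then $T:=S\cap K$ is a $\co_R$-overring of $D$.
\end{lemma}

\begin{proof}
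Write $R$ as the union of an ascending sequence of finitely generated $D$-submodules
$M_n$ containing $1$. For each $n$, choose a basis $e_0=1,e_1,\dots,e_r$ of $KM_n$
over $K$ inside $M_n$, and a nonzero $f\in D$ with $fM_n\subseteq\sum De_i$. Let
$\Sigma$ consist of all the pairs $(e_i,f)$ obtained in this way.

Given $S$ and $n$, choose $\tau_i\in K$ with $\tau_i-e_i\in fS$ and $\tau_0=1$. Let
$\phi\colon KM_n\to K$ be the $K$-linear map with $\phi(e_i)=\tau_i$. If
$m=f^{-1}\sum d_ie_i\in M_n$, with $d_i\in D$, then
\[
\phi(m)-m=\sum d_i\,\frac{\tau_i-e_i}{f}\in S .
\]
Hence $\phi(M_n)\subseteq T$. Any $y\in FR\cap K$ lies in some $FM_n$, and then
$y=\phi(y)\in F\phi(M_n)\subseteq FT$.
\end{proof}

The second lemma produces one congruence without destroying a given quotient ring.
It relies on the familiar presentation of $S[\alpha/\beta]$ for a regular pair.

\begin{lemma}\label{step}
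Let $I$ be an ideal of a domain $S$, and let $a,b\in I$, with $b\neq0$ and $a$
regular modulo $b$. Let $t\in S$, let $g\in S$ divide $b$, and put
\[
u:=\frac{a-bt}{bg},\qquad\text{so that}\qquad t+gu=\frac ab .
\]
\begin{enumerate}
\item The map $S\to S/I$ extends to a homomorphism $S[u]\to S/I$ with $u\mapsto0$.
\item In $S[u]$, the element $u$ is regular modulo $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\alpha=a-bt$ and $\beta=bg$. Since $\alpha$ is regular modulo $b$ and $\beta$
divides $b^2$, it is regular modulo $\beta$. Let $U$ be an indeterminate. If
$\beta h=(\beta U-\alpha)h_1$ in $S[U]$, then $\alpha h_1\in\beta S[U]$. So $\beta$
divides $h_1$, and $\beta U-\alpha$ divides $h$. Thus $S[U]/(\beta U-\alpha)$ embeds
in its localization at $\beta$, which is $S[1/\beta]$. Therefore
\[
S[u]\cong S[U]/(\beta U-\alpha).
\]
Now (1) holds because $\alpha\in I$, and (2) holds because
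$S[u]/bS[u]\cong(S/(a,b))[U]$.
\end{proof}

To make $t$ congruent to an element of $K$, we need the pair $a,b$ to lie in $K$.
Each application of Lemma \ref{step} uses up its pair, since $a$ becomes a multiple
of $b$. The next two sections supply new pairs in two different ways.

\section{Finitely generated extensions}

For finitely generated algebras, a new pair can be found by flattening.

\begin{lemma}\label{flat}
Let $(D,\m)$ be an excellent local domain of dimension at least two. Let $S$ be a
finitely generated extension domain, and let $J$ be a proper ideal of $S$ such that
$S/J$ has finite length over $D$. Given $t\in S$ and $0\ne f\in D$, there is an
element $u$ of the quotient field of $S$ such that $t+fu\in K$ and the map
$S\to S/J$ extends to $S[u]$.
\end{lemma}

\begin{proof}
The normalization $\tilde S$ is finite over $S$. Let $\n_1,\dots,\n_s$ be its maximal
ideals containing $J$. They lie over $\m$, and their residue fields are finite over
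$D/\m$. By the Artin--Rees lemma there is an $N$ with
\begin{equation}\label{AR}
S\cap\n_1^N\cap\dots\cap\n_s^N\subseteq J .
\end{equation}

By the flattening theorem \cite[Premi\`ere partie, Th\'eor\`eme 5.2.2]{RG}, there is a
blow-up $Y\to\Spec D$ of a nonzero ideal such that the strict transform $Z$ of
$\Spec\tilde S$ is flat over $Y$. After a further base change we may assume that $Y$
is normal. The morphism $Z\to\Spec\tilde S$ is projective and birational, so we can
choose a closed point of $Z$ over each $\n_j$. The images of these points lie in an
affine open subset $\Spec D_1$ of $Y$.

Thus $D_1$ is a normal finitely generated overring of $D$, the ring
$S_1:=\tilde S[D_1]$ is flat over $D_1$, and $S_1$ has maximal ideals $\z_j$ lying
over the $\n_j$. The residue field of $\z_j\cap D_1$ is finite over $D/\m$. By the
dimension formula \cite[Theorem 15.6]{M}, this prime has height $\dim D\ge2$.

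\smallskip
\noindent\textbf{Claim.} \emph{For large $N'$ we have
$\z_j^{N'}\cap\tilde S\subseteq\n_j^N$ for every $j$.}
\smallskip

This is a case of Zariski's subspace theorem, and we recall the argument. Let $A$ be
the $\n_j$-adic completion of $\tilde S$. It is a domain, since $\tilde S$ is normal
and excellent. By flatness, $C:=S_1\otimes_{\tilde S}A$ embeds in a localization of
$A$, so $C$ is a Noetherian domain containing $A$. The ideal $\z_jC$ is proper,
because $C/\n_jC=S_1/\n_jS_1$. By Krull's intersection theorem, the descending ideals
$\z_j^{N'}C\cap A$ have zero intersection. By Chevalley's lemma
\cite[Exercise 8.7]{M}, they eventually lie in $\n_j^NA$. This proves the Claim.

Put $I:=\bigcap_j\z_j^{N'}$. Then $I\cap S\subseteq J$ by \eqref{AR}, and $I\cap D_1$
has height at least two. Choose a nonzero $b\in f(I\cap D_1)$. The associated primes
of $bD_1$ have height one, so some $a\in I\cap D_1$ is regular modulo $b$ in $D_1$.
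By flatness, it remains so in $S_1$.

Apply Lemma \ref{step} to $S_1$ with $g=f$. Then $t+fu=a/b\in K$. The homomorphism
$S_1[u]\to S_1/I$ kills $u$, so it carries $S[u]$ onto $S/(I\cap S)$, which maps onto
$S/J$.
\end{proof}

\begin{theorem}\label{fg}
If $D$ satisfies \textup{(H)} and $R$ is a finitely generated extension domain, then
$\co_R$ is induced by overrings.
\end{theorem}

\begin{proof}
We verify (S). Let $F\subseteq D$ and $x\in D\setminus FR$. Choose a maximal ideal
$\n$ of $R$ containing $(FR:_Rx)$. By Krull's intersection theorem,
\[
x\notin J:=FR+\n^N
\]
for some $N$. The prime $P:=\n\cap D$ contains $F$, so it is nonzero. By the
Nullstellensatz, $R/\n$ is finite over the residue field of $D_P$. Hence
$R/J=R_P/JR_P$ has finite length over $D_P$. If $D$ is Jacobson, then $P$ is maximal.

Suppose that $P$ has height one. By (H), $D_P$ is a discrete valuation ring. As
$PR_P\ne R_P$, Lemma \ref{dvr} shows that $D_P$ is a $\co_R$-overring. The map
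$D\to R/J$ extends to $D_P$, so $x\notin FD_P$.

Otherwise, replace $D$ and $R$ by $D_P$ and $R_P$. Enumerate the set $\Sigma$ of
Lemma \ref{count} as $(t_n,f_n)_{n\ge1}$. Applying Lemma \ref{flat} repeatedly, we
obtain finitely generated extension domains
\[
R=S_0\subseteq S_1\subseteq S_2\subseteq\cdots,\qquad t_n\in K+f_nS_n,
\]
together with compatible surjections $S_n\to R/J$. Their union $S$ has a homomorphism
to $R/J$ that kills $F$ and does not kill $x$. So $T=S\cap K$ is a $\co_R$-overring
with $x\notin FT$.
\end{proof}

We now turn to arbitrary semistar operations. A \emph{relation} is a tuple
$\rho=(y;f_0,\dots,f_r)$ of elements of $K$ with $f_0\ne0$. An extension domain $R$
\emph{solves} $\rho$ if $y\in\sum f_jR$. For a set $\Omega$ of relations, take
indeterminates $X_{\rho j}$ for $\rho\in\Omega$ and $1\le j\le r$, and put
\[
\Sc(\Omega):=D\Bigl[\,X_{\rho j},\ \ f_0^{-1}\Bigl(y-\sum_{j\ge1}f_jX_{\rho j}\Bigr)
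\ \Bigm|\ \rho\in\Omega\Bigr]\subseteq K[X_{\rho j}].
\]
This is the forcing algebra of $\Omega$ modulo torsion, and it solves $\Omega$. If
$R$ also solves $\Omega$, substituting a solution for the indeterminates gives a
$K$-algebra map $K[X_{\rho j}]\to KR$ that carries $\Sc(\Omega)$ into $R$. Hence
\begin{equation}\label{univ}
F\Sc(\Omega)\cap K\subseteq FR\cap K\qquad\text{for all }F\in\f(D).
\end{equation}
We write $\Sc(\star)$ for $\Sc(\Omega)$ when $\Omega$ is the set of all relations
with $y\in(f_0,\dots,f_r)^\star$.

\begin{theorem}\label{approx}
Assume \textup{(H)}, and let $\star$ be a semistar operation of finite type on $D$.
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] For any finitely many pairs $(x_i,F_i)\in K\times\f(D)$, there is an
operation $\star'$ induced by overrings such that, for each $i$, we have
$x_i\in F_i^\star$ if and only if $x_i\in F_i^{\star'}$.
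\item[(ii)] $\star=\co_R$ for some extension domain $R$.
\item[(iii)] $\star=\co_{\Sc(\star)}$.
\end{enumerate}
If $\star$ is a star operation, they are also equivalent to the following.
\begin{enumerate}
\item[(iv)] On each finite subset of $\f(D)$, the operation $\star$ agrees with a
star operation induced by overrings.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (iii)$\Rightarrow$(ii) and (iv)$\Rightarrow$(i) are clear.

(ii)$\Rightarrow$(i). Choose a finitely generated subalgebra $R_0$ of $R$ such that
$x_i\in F_iR_0$ whenever $x_i\in F_iR$. By Theorem \ref{fg}, we may take
$\star'=\co_{R_0}$.

(i)$\Rightarrow$(iii). By construction $F^\star\subseteq F\Sc(\star)\cap K$.
Conversely, let $x\in F\Sc(\star)\cap K$. Then $x\in F\Sc(\Omega)$ for a finite set
$\Omega$ of relations satisfied by $\star$. Choose $\star'=(\wedge_{\T})_f$ agreeing
with $\star$ on these relations and on the pair $(x,F)$. Every $T\in\T$ solves
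$\Omega$, so $x\in FT$ by \eqref{univ}. Thus $x\in F^{\star'}$, and therefore
$x\in F^\star$.

(ii)$\Rightarrow$(iv). Let $F_0=D,F_1,\dots,F_m\in\f(D)$. Since $D$ is Noetherian and
$D^\star=D$, each $F_i^\star$ is finitely generated. So there is a finitely generated
subalgebra $R_0\subseteq R$ with $F_i^\star\subseteq F_iR_0$ for all $i$. Then
$F_iR_0\cap K=F_i^\star$, and Theorem \ref{fg} applies to $\co_{R_0}$.
\end{proof}

When $\star$ is defined by finitely many relations, its best approximation can be
computed from a single finitely generated ring.

\begin{corollary}\label{fp}
Assume \textup{(H)}, and let $\Omega$ be a finite set of relations. For all
$F\in\f(D)$,
\[
\bigcap\{FT\mid T\text{ is an overring that solves }\Omega\}=F\Sc(\Omega)\cap K .
\]
In particular, if $\star$ is the least semistar operation of finite type satisfying
$\Omega$, then $(\wedge_{\Lc'})_f=\co_{\Sc(\Omega)}$.
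\end{corollary}

\begin{proof}
One inclusion is \eqref{univ}. The other follows from Theorem \ref{fg}, because every
$\co_{\Sc(\Omega)}$-overring solves $\Omega$. For the last statement, the
$\star$-overrings are exactly the overrings that solve $\Omega$, so Lemma \ref{mono}
applies.
\end{proof}

\section{Algebraic extensions of Krull domains}

The proof of Lemma \ref{flat} breaks down for rings such as $D^+$, where neither the
Artin--Rees lemma nor Chevalley's lemma is available. For algebraic extensions we
obtain the new pair from the old one by a step of Newton's method.

In this section $D$ is a Krull domain, $P$ ranges over its height-one primes, and all
extension domains are algebraic over $D$.

\begin{definition}
An extension domain $R$ is \emph{divisorial} if $R=\bigcap_PR_P$.
\end{definition}

\begin{lemma}\label{div}
\begin{enumerate}
\item The integral closure of $D$ in an algebraic extension field of $K$ is
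divisorial.
\item Every localization of a divisorial extension domain is divisorial.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The minimal polynomial of an element of $\bigcap_PR_P$ has its coefficients in
$\bigcap_PD_P=D$.

(2) Let $W$ be a multiplicative subset of $R$, and let $z\in\bigcap_P(W^{-1}R)_P$.
Since $R$ is algebraic over $D$, we have $dz\in R$ for some nonzero $d\in D$. Thus
$z\in R_P$ unless $d\in P$, which happens for only finitely many $P$. Hence a single
$w\in W$ satisfies $wz\in R_P$ for all $P$, and $wz\in R$.
\end{proof}

Fix an extension domain $R$, with quotient field $L$, and a proper ideal $I$ of $R$.
A \emph{stage} is a quadruple $(S,\pi,a,b)$ with the following properties.
\begin{itemize}
\item $R\subseteq S\subseteq L$, and $\pi\colon S\to R/I$ is a homomorphism extending
the canonical map of $R$.
\item $a\in S\cap K$ and $0\ne b\in D$, with $\pi(a)=\pi(b)=0$.
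\item $a$ is regular modulo $b$ in $S$, and $S[1/b]$ is divisorial.
\end{itemize}

\begin{proposition}\label{newton}
Let $(S,\pi,a,b)$ be a stage, let $t\in R$, and let $0\ne f\in D$. There is a stage
$(S',\pi',a',b')$ such that $S\subseteq S'$, the map $\pi'$ extends $\pi$, and
$t\in K+fS'$.
\end{proposition}

\begin{proof}
Choose a power $q$ of the characteristic such that $t^q$ is separable over $K$, with
$q=1$ in characteristic zero. Clearing denominators in the minimal polynomial of
$t^q$ gives $G\in D[X]$ with
\[
G(t^q)=0,\qquad \delta:=G'(t^q)\ne0 .
\]
As $\delta\in R$ is algebraic over $D$, we can choose a nonzero
$g\in D\cap fb\delta R$.

\smallskip
\noindent\textbf{Claim 1.} \emph{For some $h\in D$, the element $a_1:=a+hb$ is
regular modulo $bg$ in $S$.}
\smallskip

Put $S_0=S[1/b]$. Let $\Lambda$ be the finite set of those $P$ that contain $g$ and
satisfy $(S_0)_P\cap K=D_P$. For $P\in\Lambda$, we have $a\in D_P$, and $b$ is a unit
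of $D_P$. By prime avoidance, choose $h\in D$ lying in exactly those $P\in\Lambda$
for which $a$ is a unit of $D_P$. Then $a_1$ is a unit of $D_P$ for every
$P\in\Lambda$. If $P\notin\Lambda$, then $g$ is a unit of $(S_0)_P$, by Lemma
\ref{dvr}.

Clearly $a_1$ is regular modulo $b$. Suppose that $a_1s\in gS$ with $s\in S$, and put
$z=s/g$. Both $gz$ and $a_1z$ lie in $S$, so $z\in(S_0)_P$ for every $P$. Hence
$z\in S_0$, say $b^mz\in S$. Now $a_1(b^mz)\in b^mS$, and $a_1$ is regular modulo
$b^m$, so $z\in S$. Thus $a_1$ is also regular modulo $g$, which proves Claim 1.

\smallskip
Put $b':=bg$ and $\tau:=a_1/b'\in K$. Apply Lemma \ref{step} to the ideal $\ker\pi$
and the pair $a_1,b'$. We obtain an element $u$ with $\tau=t+gu$ that is regular
modulo $b'$ in $S[u]$. Moreover $\pi$ extends to $S[u]$, with $\pi(u)=0$. In general
$u\notin K$, so $u$ cannot itself serve as the first member of the new pair.

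\smallskip
\noindent\textbf{Claim 2.} \emph{There are $\epsilon_1,\epsilon_2\in1+bS[u]$ such
that $u^q\epsilon_1/\epsilon_2\in K$.}
\smallskip

Put $\eta:=\tau^q-t^q=g^qu^q$. By the choice of $g$, we have $\eta\in b\delta S[u]$.
Taylor expansion at $t^q$ gives $r_1,r_2\in S[u]$ with
\[
G(\tau^q)=\delta\eta+r_1\eta^2=\delta\eta\,\epsilon_1,\qquad
G'(\tau^q)=\delta+r_2\eta=\delta\,\epsilon_2,
\]
where $\epsilon_i:=1+r_i\eta/\delta\in1+bS[u]$. These elements are nonzero, because
$\pi(\epsilon_i)=1$. Therefore
\[
a':=\frac{G(\tau^q)}{g^q\,G'(\tau^q)}=u^q\,\frac{\epsilon_1}{\epsilon_2}.
\]
The middle expression lies in $K$, which proves Claim 2.

\smallskip
Let $S':=S[u][1/\epsilon_1\epsilon_2]$. The map $\pi$ extends to a map $\pi'$ on $S'$
that kills $a'$ and $b'$. In $S'$ the element $a'$ is a unit multiple of $u^q$, so it
is regular modulo $b'$. Since $u\in S[1/b']$, the ring $S'[1/b']$ is a localization
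of $S[1/b]$. It is divisorial by Lemma \ref{div}. Finally,
$t=\tau-gu\in K+fS'$.
\end{proof}

\begin{theorem}\label{krull}
Let $D$ be a Krull domain, and let $R$ be a divisorial algebraic extension domain
that is countably generated over $D$. Then $\co_R$ is induced by overrings.
\end{theorem}

\begin{proof}
We verify (S). Let $F\subseteq D$ and $x\in D\setminus FR$. If $x\notin FD_P$ for
some $P$ with $R_P\cap K=D_P$, then $T=D_P$ works by Lemma \ref{dvr}. So assume that
there is no such $P$, and put $F^{-1}=(D:_KF)$. For every $P$, either $x\in FD_P$ or
$K\subseteq R_P$. In both cases $xF^{-1}\subseteq R_P$. Hence
\begin{equation}\label{inv}
xF^{-1}\subseteq R .
\end{equation}

Choose a nonzero $b\in F$. No height-one prime contains $FF^{-1}$, so we can choose
$a\in FF^{-1}$ outside all those that contain $b$. For each $P$, one of $a,b$ is then
a unit of $D_P$. Since $R$ is divisorial,
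\begin{equation}\label{pair}
z\in L\text{ and }az,\,bz\in R\quad\Longrightarrow\quad z\in R .
\end{equation}
In particular, $a$ is regular modulo $b$ in $R$.

\smallskip
\noindent\textbf{Claim.} \emph{The element $x$ does not lie in $I:=FR+aR$.}
\smallskip

Suppose that $x=y+ar$ with $y\in FR$ and $r\in R$. By \eqref{inv} we have
$arF^{-1}\subseteq R$. Also $brF^{-1}\subseteq R$, because $b\in F$. So
$rF^{-1}\subseteq R$ by \eqref{pair}. Therefore $ar\in FF^{-1}r\subseteq FR$, and
$x\in FR$. This contradiction proves the Claim.

Thus $I$ is proper, and $R$, the canonical map $R\to R/I$, and the pair $a,b$ form a
stage. Apply Proposition \ref{newton} successively to the elements of the set
$\Sigma$ of Lemma \ref{count}, and let $S$ be the union of the resulting rings. Then
$T=S\cap K$ is a $\co_R$-overring. The homomorphism $S\to R/I$ kills $F$ and does not
kill $x$, so $x\notin FT$.
\end{proof}

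In characteristic $p$, a domain $D$ is \emph{$F$-finite} if $D^{1/p}$ is a finite
$D$-module. Frobenius closure is the operation $\co_{D^{\perf}}$, where
$D^{\perf}=\bigcup_eD^{1/p^e}$. In any characteristic, plus closure is $\co_{D^+}$,
where $D^+$ is the integral closure of $D$ in an algebraic closure of $K$.

\begin{corollary}\label{plus}
\begin{enumerate}
\item Frobenius closure on an $F$-finite normal Noetherian domain is induced by
overrings.
\item Plus closure on a countable Noetherian domain is induced by overrings.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), $D^{\perf}$ is countably generated over $D$, and it is divisorial by Lemma
\ref{div}. In (2), the integral closure $\bar D$ is a Krull domain by the
Mori--Nagata theorem, and $D^+$ is countable and divisorial over $\bar D$. Apply
Theorem \ref{krull} to $\bar D$.
\end{proof}

\section{Tight closure}

In this section $D$ is Noetherian of characteristic $p>0$. The letters $q,q',q_0,Q$
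denote powers of $p$, and $F^{[q]}$ is the module generated by the $q$-th powers of
the elements of $F$. For $F\in\f(D)$ put
\[
F^*:=\{x\in K\mid \text{there is }0\ne c\in D\text{ with }cx^q\in F^{[q]}
\text{ for all }q\}.
\]
This defines a semistar operation of finite type; compare \cite{E}. For an ideal $I$,
the ideal $I^*\cap D$ is the tight closure of Hochster and Huneke \cite{HH2}. If $D$
is normal, then $I^*\subseteq D$. A \emph{test element} is a nonzero $c\in D$ such
that $cx^q\in I^{[q]}$ for all ideals $I$, all $x\in I^*\cap D$ and all $q$.

We need three known results.
\begin{enumerate}
\item[(T1)] An $F$-finite Noetherian domain is excellent \cite{K}, and it has an
element that is a test element in every localization \cite[Theorem 3.4]{HH1}.
\item[(T2)] Let $(D,\m)$ be an excellent local domain whose completion is a domain,
let $I$ be an ideal, and let $x\in D\setminus I^*$. There is a $q_0$ such that
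$(I^{[q]}:_Dx^q)\subseteq\m^{q/q_0}$ for all $q\ge q_0$
\cite[Proposition 2.4]{Ab}.
\item[(T3)] If $(D,\m)$ is an excellent local domain, there is an $\ell$ such that
the integral closure of $\m^j$ lies in $\m^{j-\ell}$ for all $j\ge\ell$ (Rees; see
\cite[Theorem 9.1.2]{SH}).
\end{enumerate}

The next result expresses tight closure through Frobenius closure, or plus closure,
on a descending chain of overrings. The comparison of coefficients in part (1) is
adapted from the work of Huneke and Vraciu on special tight closure \cite{HV}.

\begin{proposition}\label{blowup}
Let $(D,\m)$ be an excellent normal local domain of characteristic $p$ with a test
element $c$. For $n\ge1$, let $B_n$ be the normalization of $A_n:=D[\m^n/c]$. Let $I$
be a nonzero ideal of $D$.
\begin{enumerate}
\item $I^*\subseteq IB_n^{\perf}$ for every $n$.
\item If $x\in D\setminus I^*$, then $x\notin IB_n^+$ for all large $n$.
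\end{enumerate}
Consequently
\[
I^*=\bigcap_{n\ge1}\bigl(IB_n^{\perf}\cap D\bigr)=\bigcap_{n\ge1}\bigl(IB_n^+\cap D\bigr).
\]
\end{proposition}

\begin{proof}
The completion of $D$ is a domain, so (T2) applies.

(1) By discarding generators, choose $f_1,\dots,f_r\in I$ with
$(f_1,\dots,f_r)^*=I^*$ and with no $f_i$ in the tight closure of the others. By
(T2), there is a $q_0$ such that, for $Q\ge q_0$, every relation
$\sum s_if_i^Q=0$ over $D$ has all $s_i\in\m^{Q/q_0}$.

Let $y\in I^*$. For each $Q$ write $cy^Q=\sum_it_{i,Q}f_i^Q$ with $t_{i,Q}\in D$. Fix
$q\ge nq_0$, and put $\theta_i:=t_{i,q}/c$. Let $q'$ be arbitrary, and let $Q=qq'$.
Raise the equation for $q$ to the power $q'$, and subtract $c^{q'-1}$ times the
equation for $Q$. This gives
\[
t_{i,q}^{\,q'}-c^{q'-1}t_{i,Q}\in\m^{Q/q_0}\subseteq\m^{nq'} .
\]
Dividing by $c^{q'-1}$, we obtain
\[
c\,\theta_i^{\,q'}\in t_{i,Q}+c\,(\m^n/c)^{q'}\subseteq A_n\qquad\text{for all }q'.
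\]
So $\theta_i$ has nonnegative value at each height-one prime of $B_n$, and
$\theta_i\in B_n$. Since $y^q=\sum\theta_if_i^q$, we conclude that
$y\in IB_n^{\perf}$.

(2) We may assume that $I\subseteq\m$. For some $q$ we have $cx^q\notin I^{[q]}$. By
Krull's intersection theorem, $cx^q\notin(I+\m^N)^{[q]}$ for large $N$. As $c$ is a
test element, $x\notin(I+\m^N)^*$. So we may assume that $I$ is $\m$-primary.

Choose $e$ with $\m^{eq}\subseteq I^{[q]}$ for all $q$. Choose $q_0$ for $I$ and $x$
as in (T2), and $\ell$ as in (T3). Take $n$ so large that
\begin{equation}\label{large}
e\,q_0\,v(c)<n\,v(\m)\qquad\text{for every Rees valuation $v$ of }\m .
\end{equation}

Suppose that $x\in IB_n^+$. Then $x\in IC$ for a module-finite extension domain $C$
of $A_n$. There is an $A_n$-linear map $C\to A_n$ sending $1$ to a nonzero element
$c_1\in D$. Applying it to $x^q\in I^{[q]}C$ gives
\[
c_1x^q\in I^{[q]}A_n=\sum_{j\ge0}I^{[q]}\m^{nj}c^{-j}\qquad\text{for all }q .
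\]
Put $J:=\lceil(eq+\ell)/n\rceil$. Multiply by $c^J$, and separate the terms with
$j\le J$ from the others. We get
\[
c^Jc_1x^q=\alpha+\beta,\qquad\alpha\in I^{[q]},\qquad
\beta\in D\cap\sum_{j>J}\m^{nj}c^{J-j}.
\]
Each Rees valuation $v$ of $\m$ satisfies $v(c)\le nv(\m)$, so
$v(\beta)\ge nJv(\m)$. Thus $\beta$ is integral over $\m^{nJ}$, and
\[
\beta\in\m^{nJ-\ell}\subseteq\m^{eq}\subseteq I^{[q]} .
\]
It follows that $c^Jc_1\in(I^{[q]}:_Dx^q)\subseteq\m^{q/q_0}$ for $q\ge q_0$. Hence
\[
Jv(c)+v(c_1)\ge(q/q_0)\,v(\m).
\]
Dividing by $q$ and letting $q$ tend to infinity yields $e\,v(c)/n\ge v(\m)/q_0$.
This contradicts \eqref{large}.
\end{proof}

\begin{theorem}\label{tight}
Tight closure on an $F$-finite Noetherian domain $D$ is induced by overrings. More
precisely, for every $F\in\f(D)$,
\[
F^*=\bigcap\{FT\mid T\text{ is a strong $*$-monolocality of }D\}.
\]
\end{theorem}

\begin{proof}
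The normalization $\bar D$ is a finite $D$-module, so $E^*=(E\bar D)^*$ for
$E\in\f(D)$. We may therefore assume that $D$ is normal.

We verify (S). Let $F\subseteq D$ and $x\in D\setminus F^*$. Take $c$ as in (T1).
Then $cx^q\notin F^{[q]}$ for some $q$, and this remains true in $D_\m$ for some
maximal ideal $\m$. Hence $x\notin(FD_\m)^*$.

Apply Proposition \ref{blowup} to $D_\m$. For $n$ large, the $F$-finite normal
overring $B:=B_n$ satisfies
\[
x\notin FB^{\perf},\qquad
E^*\subseteq(ED_\m)^*\subseteq EB^{\perf}\cap K\quad\text{for all }E\in\f(D).
\]
Here the passage from ideals to fractional ideals is by clearing denominators. By
Corollary \ref{plus}(1), there is an overring $T$ of $B$ with $x\notin FT$ and
$EB^{\perf}\cap K\subseteq ET$ for all $E\in\f(D)$. This $T$ is a $*$-overring of
$D$, so (S) holds. The displayed formula in the statement now follows from Lemma
\ref{mono}.
\end{proof}

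Intersecting with $D$ gives Theorem C.

\section{Examples}

We begin with a case in which Theorem \ref{tight} requires overrings from neither of
the classical families.

\begin{example}
Let $k$ be a perfect field of characteristic $p\ne0,3$, and let $D$ be the
localization of $k[x,y,z]/(x^3+y^3+z^3)$ at $(x,y,z)$. It is well known that
$(x,y)^*=(x,y,z^2)$; see \cite{Hu}. By Theorem \ref{tight}, there is a $*$-overring
$T$ with $z\notin(x,y)T$. It is not a valuation ring, because $z$ is integral over
$(x,y)$. It is not a localization of $D$ either. Indeed $D$ itself is not a
$*$-overring, and $(x,y)$ extends to the unit ideal in every other localization.
\end{example}

The criterion of Theorem \ref{approx} can fail even on a regular local ring.

\begin{example}
Let $D=k[x,y]_{(x,y)}$, with maximal ideal $\m$. In \cite[Example 7.7]{FL2} there is
a star operation on $D$ with $(\m^2)^\star=\m^\star=\m$. Suppose that $\star=\co_R$.
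Then $\m R=\m^2R$ is a nonzero finitely generated idempotent ideal of a domain, so
$\m R=R$. This gives $1\in\m^\star$, which is false. By Theorem \ref{approx}, there
is a finite set of ideals on which no operation induced by overrings agrees with
$\star$.
\end{example}

The last construction shows the role of the hypotheses in Theorems \ref{fg},
\ref{approx} and \ref{krull}.

\begin{example}
Let $k$ be a field, and let $\kappa=k(\tau)$ with $\tau\notin k$. Take a field $K$
with $k(s)\subseteq K\subseteq k((s))$, and put $V:=K\cap k[[s]]$. Let $D$ be any
$k$-subalgebra of $k+s^4V$ with quotient field $K$. Inside $\kappa((s))$, put
\[
R:=K(\tau)\cap\bigl(\kappa+\kappa(s^2+\tau s^3)+s^4\kappa[[s]]\bigr),
\qquad\star:=\co_R .
\]

\noindent\textbf{Claim 1.} \emph{$D^\star=k+s^4V$. In particular,
$s^3\notin D^\star$.}
\smallskip

In an element of $R\cap K$, the coefficients of $s^2$ and $s^3$ are $\gamma$ and
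$\gamma\tau$, and both lie in $k$. Hence $\gamma=0$. The other inclusion is clear.

\smallskip
\noindent\textbf{Claim 2.} \emph{For every $\lambda\in k$, the ring $R$ solves the
relation $\rho_\lambda:=(s^3;1,s^2+\lambda s^3)$. Any overring $T$ of $k+s^4V$ that
solves all the $\rho_\lambda$ contains $s^3$.}
\smallskip

The first assertion follows from
$(\tau-\lambda)s^3=(s^2+\tau s^3)-(s^2+\lambda s^3)$. For the second, suppose that
$s^3\notin T$. If $T$ had an element $z$ of negative order, it would contain every
$z^ms^4V$, and so would equal $K$. Thus $s^4V\subseteq T\subseteq V$. Then $T$ has no
element of order $3$, and so none of order $1$. It follows that
\[
T\subseteq T_\lambda:=k+k(s^2+\lambda s^3)+s^4V
\]
for some $\lambda\in k$. The ring $T_\lambda$ contains $(1,s^2+\lambda s^3)T$ and
does not contain $s^3$. So $T$ does not solve $\rho_\lambda$, and Claim 2 is proved.

\smallskip
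Every $\star$-overring therefore contains $s^3$, and $\star$ is not induced by
overrings. We record three special cases.
\begin{enumerate}
\item Let $k$ and $\kappa$ be finite fields, $K=k(s)$, and $D=k+s^4V$. Then $D$ is an
excellent one-dimensional domain, $R$ is a finite $D$-module, and $\star$ is a star
operation. There are only finitely many $\rho_\lambda$, so condition (i) of Theorem
\ref{approx} fails. Hence (H) cannot be omitted from Theorem \ref{fg} or Theorem
\ref{approx}.
\item Let $w\in k[[s]]$ be transcendental over $k(s)$, and let $D=k[s^4w,s^5w]$. This
is a polynomial ring in two variables, with quotient field $K=k(s,w)$. If $\tau=X$ is
an indeterminate, then $D[X]\subseteq R\subseteq K(X)$. So a ring of rational
functions can define an operation that satisfies the conditions of Theorem
\ref{approx} and yet is not induced by overrings. In particular, finite generation
cannot be omitted from Theorem \ref{fg}.
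\item Keep $D$ as in (2), with $k$ countable and $\kappa$ finite over $k$. Then $R$
is countable and algebraic over the Krull domain $D$. So divisoriality cannot be
omitted from Theorem \ref{krull}.
\end{enumerate}
\end{example}

\begin{remark}
We do not know whether countable generation is needed in Theorem \ref{krull}. In
particular, we do not know whether plus closure is induced by overrings on every
uncountable Noetherian domain. Under (H) it does satisfy condition (i) of Theorem
\ref{approx}, as does every operation $\co_R$.
\end{remark}

\end{document}
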